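\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ninf}[1]{\|#1\|_{L^\infty}}

\title[A quasigeostrophic model in a closed basin]{On a quasigeostrophic model with Ekman layers in a closed basin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the three dimensional quasigeostrophic system with Ekman pumping in a cylindrical basin with impermeable walls. On the walls the stream function is an unknown function of height and time, and the circulation is conserved. We prove that large data with bounded potential vorticity give rise to unique global solutions, with bounds that are uniform in time. For smooth data the solutions are classical away from the walls, and up to the boundary under a compatibility condition.
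\end{abstract}
\maketitle

\section{Introduction}
Quasigeostrophic flow is the slow, nearly horizontal motion of a rapidly rotating and stably stratified fluid. It is the standard description of the large scale circulation of oceans and atmospheres \cite{ped}. In an ocean basin or a laboratory tank the fluid is enclosed by a bottom, a top and vertical walls. The interior is inviscid. Friction is concentrated in thin Ekman layers at the top and bottom, which act on the interior by pumping fluid in and out of it.

The basin is $Q=\Omega\times(0,H)$, where $\Omega\subset\mathbb R^2$ is bounded and connected, with smooth boundary components $\Gamma_1,\dots,\Gamma_I$. The operators $\na$, $\na^\perp=(-\pa_2,\pa_1)$ and $\D$ are horizontal, and $\na_3=(\na,\pa_z)$. The stream function $\Psi$ determines the velocity and the potential vorticity,
\begin{equation}\label{uq}
u=\na^\perp\Psi,\qquad q=L\Psi+\beta x_2,\qquad L=\D+a^{-1}\pa_z(a\,\pa_z\,\cdot\,).
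\end{equation}
Here $\beta$ is a constant and $a=a(z)>0$ is smooth on $[0,H]$. Any smooth positive profiles of density and buoyancy frequency lead to this form after a change of the vertical coordinate. The potential vorticity is transported,
\begin{equation}\label{qeq}
\pa_tq+u\cdot\na q=0\quad\text{in }Q.
\end{equation}
The subscripts $-$ and $+$ indicate values at $z=0$ and $z=H$. We write $\psi_\pm$ for the traces of $\Psi$, and $\theta_\pm=\pm(\pa_z\Psi)_\pm$ for its outer normal derivatives, which represent buoyancy. They evolve by
\begin{equation}\label{theq}
\pa_t\theta_\pm+u_\pm\cdot\na\theta_\pm=\kappa_\pm\D\psi_\pm\quad\text{in }\Omega,
\end{equation}
with constants $\kappa_\pm>0$. The right side is the Ekman pumping.

No fluid crosses the wall, so $\Psi$ is constant on each wall curve $\Gamma_i\times\{z\}$. These constants are not prescribed. They are determined by conservation of circulation \cite{mcw,nv2}:
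\begin{equation}\label{wall}
\Psi_{|\Gamma_i\times\{z\}}=c_i(z,t),\qquad \oint_{\Gamma_i\times\{z\}}\pa_n\Psi\,ds=j_i(z).
\end{equation}
We take the circulations $j_i$ to be smooth, with $j_i(0)=j_i(H)=0$. This says that the Ekman transport, which is proportional to $\na\psi_\pm$, carries no net mass through the wall. The horizontal averages of $q$ and $\theta_\pm$ are then conserved. Hence the horizontal average of $\Psi$ is conserved up to a function of time. It does not affect $u$, and we normalize
\begin{equation}\label{mean}
\int_\Omega\Psi(x,z,t)\,dx=0 .
\end{equation}

In the absence of walls, global weak solutions were constructed in \cite{dg}, and Novack and Vasseur \cite{nv1} proved global regularity in the half space by extending the method of \cite{cv}. Less is known with walls. Without pumping, the conditions \eqref{wall} admit global weak solutions \cite{nv2} and local classical solutions \cite{nv3}. With pumping, global weak solutions over convex cross sections, for a degenerate stratification, are given in \cite{hu}. A recent account of the literature is in \cite{bmt}. The closest regularity results concern the critical SQG equation, in which there is no interior potential vorticity, with homogeneous Dirichlet conditions. For that equation interior bounds were proved in \cite{ci2}, H\"older bounds up to the boundary in \cite{sv}, and global regularity by Constantin, Ignatova and Nguyen \cite{cin}. As far as we know, large data global regularity has been open for the three dimensional system with Ekman pumping and walls, and also for the critical SQG equation with the conditions \eqref{wall}.

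Our starting point is the work of Constantin, Elgindi, Ignatova and Vicol on electroconvection \cite{ceiv}. There the charge of a film is relaxed by the horizontal Laplacian of a three dimensional potential, just as in \eqref{theq}. They observed that when the electrodes are vertical cylinders the potential is obtained from the charge by applying $e^{-|z|\La}\La^{-1}$, where $\La$ is the square root of the planar Laplacian with the boundary conditions of the electrodes. The relaxation then becomes the nonlocal dissipation $\La$. They approximate the velocity but keep the scalar equation intact, so that the C\'ordoba-C\'ordoba inequality \cite{cc,ci} is available. Derivatives are then gained from a commutator estimate for vector fields tangent to the boundary.

We follow this plan. In electrostatic terms, each wall curve in \eqref{wall} is an insulated conductor with a floating potential. The relevant Laplacian, denoted $\D_*$, therefore acts on functions which are constant on each $\Gamma_i$ and have zero flux through it. With $\La=\sqrt{-\D_*}$ we obtain $\psi_\pm=\La^{-1}\theta_\pm+\varphi_\pm$, and \eqref{theq} becomes
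\begin{equation}\label{red}
\pa_t\theta_\pm+u_\pm\cdot\na\theta_\pm+\kappa_\pm\La\theta_\pm=\kappa_\pm\D_*\varphi_\pm .
\end{equation}
There are two new difficulties. No viscosity smooths the velocity, so the problem is critical, and bounded $q$ does not even give a bounded right side in \eqref{red}. Also, the boundary condition is itself nonlocal: heat which reaches one point of $\Gamma_i$ reappears at once along all of $\Gamma_i$. The usual Gaussian bounds therefore fail, and the local reflections of \cite{cin} do not apply directly. We give a proof of H\"older continuity which needs only operator bounds for $e^{\sigma\D_*}$. It combines the duality method of Kiselev and Nazarov \cite{kn} with a slowly growing modulus of continuity, as in \cite{knv,dksv}. The dissipation enters through a convexity inequality for the positive part of the difference of two dual solutions.

The outcome, Theorem~\ref{main} below, is that \eqref{uq}--\eqref{mean} has a unique global solution whenever the initial $q$ is bounded and the initial $\theta_\pm$ are Lipschitz. The velocity is log-Lipschitz in $\ov Q$, uniformly in time. Theorem~\ref{class} shows that regular data give classical solutions for all time. No smallness or symmetry is assumed.

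\section{Preliminaries}
Constants $C,c>0$ may depend on $\Omega,H,a,\beta,\kappa_\pm,j_i$ and on the exponents involved. The average over $\Omega$ is denoted $\langle f\rangle$.

Let $V$ be the space of functions in $H^1(\Omega)$ whose trace on each $\Gamma_i$ is constant. The form $\int_\Omega|\na f|^2$ on $V$ defines a selfadjoint operator $-\D_*$ in $L^2(\Omega)$, with domain
\[
\mathcal D(\D_*)=\Big\{f\in H^2(\Omega)\cap V\ \Big|\ \oint_{\Gamma_i}\pa_nf\,ds=0\ \text{ for all }i\Big\}.
\]
Its spectrum is discrete, its eigenfunctions are smooth, and its kernel consists of the constants. We set $S_\sigma=e^{\sigma\D_*}$ and $\La=\sqrt{-\D_*}$, so that $\mathcal D(\La)=V$. The space $V$ contains the constants and is stable under truncation. Thus $S_\sigma$ preserves positivity, constants and integrals, and is a contraction in every $L^p$. It is the semigroup of Brownian motion with darning \cite{cf}. With $c_0=1/(2\sqrt\pi)$ we have
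\begin{equation}\label{sub}
\La=c_0\int_0^\infty(1-S_\sigma)\frac{d\sigma}{\sigma^{3/2}},\qquad
\La^{-1}=2c_0\int_0^\infty S_\sigma\frac{d\sigma}{\sigma^{1/2}},\qquad
e^{-z\La}=c_0\int_0^\infty ze^{-\frac{z^2}{4\sigma}}S_\sigma\frac{d\sigma}{\sigma^{3/2}},
\end{equation}
the second on functions of mean zero. By interpolation $\mathcal D(\La^{1/2})\subset H^{1/2}(\Omega)$, and so
\begin{equation}\label{sob}
\|f-\langle f\rangle\|_{L^4}\le C\|\La^{1/2}f\|_{L^2}.
\end{equation}

\begin{prop}\label{heat}
Let $p\in\{1,\infty\}$, $m\ge0$, $k\ge1$ and $\langle f\rangle=0$. For all $\sigma>0$,
\[
\sigma^m\|\D^mS_\sigma f\|_{L^p}+\sigma^{1/2}\|\na S_\sigma f\|_{L^p}\le Ce^{-c\sigma}\|f\|_{L^p},\qquad
\sigma^{k/2}\ninf{\na^kS_\sigma f}\le Ce^{-c\sigma}\ninf f.
\]
\end{prop}
\begin{proof}
Let $|\arg\lambda|\le3\pi/4$ and $|\lambda|=r^{-2}$, with $r\le r_0$ small. The Dirichlet resolvent $R=(\lambda-\D_D)^{-1}$ obeys
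\begin{equation}\label{res}
r^{-2}\|Rf\|_{L^p}+r^{-1}\|\na Rf\|_{L^p}\le C\|f\|_{L^p},\qquad p=1,\infty.
\end{equation}
This is a consequence of the analyticity of the Dirichlet heat semigroup in these spaces \cite{ouh} and of the Gaussian bound for the gradient of its kernel \cite{lsu}. We show that $(\lambda-\D_*)^{-1}$ obeys \eqref{res} too.

Let $e_i$ be a smooth function of $\operatorname{dist}(x,\Gamma_i)/r$, equal to $1$ within distance $2r$ of $\Gamma_i$ and to $0$ beyond distance $3r$. The function $h_i=e_i-R(\lambda-\D)e_i$ solves $(\lambda-\D)h_i=0$ and has the boundary values of $e_i$. By \eqref{res},
\[
\|h_i\|_{L^p}+r\|\na h_i\|_{L^p}\le Cr^{1/p}.
\]
We have $(\lambda-\D_*)^{-1}f=Rf+h$ with $h=\sum b_ih_i$ for some $b\in\mathbb C^I$. Test the variational equation, without conjugation, with $\xi=\sum\ov b_ih_i$. Both $Rf$ and $\xi-\ov h$ belong to $H_0^1$, so
\[
\int_\Omega\big(|\na h|^2+\lambda|h|^2\big)=\int_\Omega f\xi .
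\]
The modulus of the left side is at least $c(\|\na h\|_{L^2}^2+r^{-2}\|h\|_{L^2}^2)$. By the trace inequality this is at least $cr^{-1}|b|^2$. The right side is at most $C|b|r^{1-1/p}\|f\|_{L^p}$. Thus $|b|\le Cr^{2-1/p}\|f\|_{L^p}$, and $h$ satisfies the same bound as $Rf$.

The Cauchy integral formula now gives the first inequality for $\sigma\le1$. All the functions $\D^mS_\sigma f$ are constant on each $\Gamma_i$. Local elliptic regularity on balls of radius $\min(\sqrt\sigma,r_0)$, after subtracting these constants, gives the second inequality for $\sigma\le1$. For $\sigma\ge1$ we use the spectral gap, and the fact that $S_{1/4}$ maps $L^2$ into $H^2\subset L^\infty$ and hence $L^1$ into $L^2$.
\end{proof}

For $-1\le s\le3$ we denote by $X^s$ the space of eigenfunction series with polynomially bounded coefficients for which the seminorm
\[
\|f\|_{X^s}=\sup_{\sigma>0}\sigma^{2-\frac s2}\ninf{\D^2S_\sigma f}
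\]
is finite. This seminorm vanishes only on constants, and $S_\sigma$ does not increase it. The spaces decrease with $s$, and $L^\infty\subset X^0$. By Proposition~\ref{heat} and \eqref{sub}, the operators $\La^{-1}$, $\La$ and $\D_*$ shift the index by $1$, $-1$ and $-2$. Proposition~\ref{heat} also gives $\ninf{\na^k\D^2S_\sigma f}\le C\sigma^{\frac{s-k}2-2}e^{-c\sigma}\|f\|_{X^s}$. We insert this in the identities
\begin{equation}\label{cald}
S_\tau f-\langle f\rangle=\int_\tau^\infty(\sigma-\tau)\D^2S_\sigma f\,d\sigma,\qquad
f-S_\tau f=\int_0^\infty\min(\sigma,\tau)\D^2S_\sigma f\,d\sigma
\end{equation}
and obtain, for integers $k\ge0$,
\begin{align}
\ninf{\na^k(S_\tau f-\langle f\rangle)}&\le C\tau^{\frac{s-k}2}\|f\|_{X^s},&&k>s,\label{low}\\
\ninf{\na^k(S_\tau f-\langle f\rangle)}&\le C\log(2+\tau^{-1})\|f\|_{X^k},&&\label{logb}\\
\ninf{\na^k(f-S_\tau f)}&\le C\tau^{\frac{s-k}2}\|f\|_{X^s},&&0<s-k<2.\label{high}
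\end{align}
In particular, for $s<2$ the seminorm is equivalent to $\sup_\sigma\sigma^{1-s/2}\ninf{\D S_\sigma f}$. For noninteger $s>0$ we have $X^s\subset C^s(\ov\Omega)$. The elements of $X^s$ are constant on each $\Gamma_i$ if $s>0$, and they have zero flux through it if $s>1$. We need a converse.

\begin{prop}\label{conv}
Let $f$ be constant on each $\Gamma_i$.

(a) Let $\mu$ be nondecreasing, with $\mu(\lambda r)\le\lambda\mu(r)$ for $\lambda\ge1$. If $|f(x)-f(y)|\le\mu(|x-y|)$, then $\sigma\ninf{\D S_\sigma f}\le C\mu(\sqrt\sigma)$, with $C$ independent of $\mu$. In particular, $f\in X^s$ if $f$ is H\"older continuous with exponent $s\in(0,1]$.

(b) If $f\in C^{1,\alpha}(\ov\Omega)$, $0<\alpha<1$, has zero flux through each $\Gamma_i$, then $f\in X^{1+\alpha}$.
\end{prop}
\begin{proof}
It suffices to consider $r=\sqrt\sigma\le r_0$. For (a), let $\tilde f$ be the mollification of $f$ at scale $r$, and put $f_r=\sum e_if_{|\Gamma_i}+(1-\sum e_i)\tilde f$. Then $f_r\in\mathcal D(\D_*)$ and $\ninf{f-f_r}+r^2\ninf{\D f_r}\le C\mu(r)$. The claim follows from $\D S_\sigma f=\D S_\sigma(f-f_r)+S_\sigma\D f_r$.

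For (b), choose a smooth field $G$ with $\ninf{\na f-G}+r\ninf{\na G}\le Cr^\alpha$. Its flux through each $\Gamma_i$ is $O(r^\alpha)$. For $\xi\in L^1$ and $w=S_\sigma\xi$,
\[
\int\xi\,\D S_\sigma f=-\int\na f\cdot\na w=\int(G-\na f)\cdot\na w+\int w\dv G-\sum_iw_{|\Gamma_i}\oint_{\Gamma_i}G\cdot n.
\]
Because $|w_{|\Gamma_i}|\le C\|w\|_{W^{1,1}}\le Cr^{-1}\|\xi\|_{L^1}$, each term is at most $Cr^{\alpha-1}\|\xi\|_{L^1}$.
\end{proof}

The natural distance for $\D_*$ is the one in which travel along the boundary is free. Let $d_*(x,y)$ be the infimum, over Lipschitz paths in $\ov\Omega$ from $x$ to $y$, of the length of the part of the path which lies in $\Omega$. Then $d_*(x,y)\le C|x-y|$. If $f\in C^1(\ov\Omega)$ is constant on each $\Gamma_i$, then $|f(x)-f(y)|\le\ninf{\na f}d_*(x,y)$. Applying this to $S_\tau f$ with $\tau=d_*(x,y)^2$, we get
\begin{equation}\label{dstar}
|f(x)-f(y)|\le C\|f\|_{X^s}d_*(x,y)^s,\qquad0<s<1.
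\end{equation}
The flow of a field $v$ tangent to the boundary changes $d_*$ by at most the factor $\exp\int\ninf{\na v}dt$.

We turn to commutators. For a bounded vector field $G$ we define $S_\tau\dv G$ by $\int\xi\,S_\tau\dv G=-\int G\cdot\na S_\tau\xi$. By Proposition~\ref{heat} with $p=1$, its sup norm is at most $C\tau^{-1/2}\ninf G$. We write
\[
[u\cdot\na,S_\tau]\theta=u\cdot\na S_\tau\theta-S_\tau\dv(u\theta),
\]
and we put $|\theta|_\nu=\|\theta\|_{X^\nu}$ for $0<\nu<1$ and $|\theta|_0=\ninf\theta$. The next result plays the role of the commutator estimate of \cite{ci} used in \cite{ceiv}. Its proof rests on an identity of the type introduced in \cite{at}.

\begin{thm}\label{comm}
Let $u=\na^\perp\psi$, $0\le\nu<1$ and $0<\mu<1$. Then
\begin{align}
\ninf{[u\cdot\na,S_\tau]\theta}&\le C\tau^{\frac\nu2}\ninf{\na u}|\theta|_\nu&&\text{if }\psi\in X^3,\label{com1}\\
\ninf{[u\cdot\na,S_\tau]\theta}&\le C\tau^{\frac{\mu+\nu-1}2}\|\psi\|_{X^{1+\mu}}|\theta|_\nu&&\text{if }\psi\in X^{1+\mu}.\label{com2}
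\end{align}
\end{thm}
\begin{proof}
The field $u$ is divergence-free and tangent to the boundary. Let $w=S_\sigma\theta$, $\xi=S_{\tau-\sigma}\xi_0$ and $J(\sigma)=\int\xi\,u\cdot\na w$. Then $J(\tau)-J(0+)=\int\xi_0[u\cdot\na,S_\tau]\theta$. Both $u\cdot\na w$ and $u\cdot\na\xi$ vanish on $\pa\Omega$, so
\[
J'=-\int(u\cdot\na w)\D\xi-\int(u\cdot\na\xi)\D w=\int\na\xi\cdot(\na u+\na u^T)\na w .
\]
Therefore $|J'|\le C(\tau-\sigma)^{-\frac12}\sigma^{\frac{\nu-1}2}\|\xi_0\|_{L^1}\ninf{\na u}|\theta|_\nu$, and \eqref{com1} follows.

For \eqref{com2} we apply \eqref{com1} to $v=\na^\perp S_\tau\psi$, which satisfies $\ninf{u-v}+\sqrt\tau\ninf{\na v}\le C\tau^{\mu/2}\|\psi\|_{X^{1+\mu}}$. What remains is
\[
(1-S_\tau)\big((u-v)\cdot\na S_\tau\theta\big)-S_\tau\dv\big((u-v)(\theta-S_\tau\theta)\big),
\]
and this is bounded using \eqref{low} and \eqref{high}.
\end{proof}

\section{A linear model}
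In this section $\kappa>0$ is fixed, and we study
\begin{equation}\label{lin}
\pa_t\theta+u\cdot\na\theta+\kappa\La\theta=f,\qquad u=\na^\perp\psi,
\end{equation}
on $[0,T]$. No constant depends on $T$. We say that the data are \emph{regular} if $\psi\in L^\infty(0,T;X^3)$, $f\in L^\infty(0,T;V)$, $\langle f\rangle=0$ and $\theta(0)\in V$. For a finite combination $\theta$ of eigenfunctions, $u\cdot\na\theta$ vanishes on $\pa\Omega$, and hence $\int(u\cdot\na\theta)\D\theta=-\int\na\theta\cdot(\na u)\na\theta$. Galerkin's method thus gives, for regular data, a unique solution $\theta\in L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2)$. Its mean is conserved.

Let $\eta$ be such a solution with $f=0$. We multiply by $\mathbf 1_{\{\eta>0\}}$, and use \eqref{sub} and $\int_{\{\eta>0\}}S_\sigma\eta\le\int(S_\sigma\eta)_+$. This gives the form of the C\'ordoba-C\'ordoba inequality that we need:
\begin{equation}\label{cc}
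\frac d{dt}\int\eta_+\le-\kappa c_0\int_0^\infty\Big(\int\eta_+-\int(S_\sigma\eta)_+\Big)\frac{d\sigma}{\sigma^{3/2}} .
\end{equation}
The integrand is nonnegative, because $(S_\sigma\eta)_+\le S_\sigma\eta_+$. In particular the evolution preserves positivity.

Given $t\in[0,T]$, a \emph{dual density} is a solution of
\[
\pa_s\rho-u(t-s)\cdot\na\rho+\kappa\La\rho=0,\qquad0\le s\le t,
\]
starting from a probability density in $C_0^\infty(\Omega)$. It remains a probability density, and
\begin{equation}\label{dual}
\int\theta(t)\rho(0)=\int\theta(t-\tau)\rho(\tau)+\int_0^\tau\!\!\int f(t-s)\rho(s)\,dx\,ds .
\end{equation}

\begin{prop}\label{sup}
For regular data, any dual density, and $0<\tau\le t$, the last term of \eqref{dual} is at most $C\tau^{1/2}\sup_{[0,t]}\|f\|_{X^0}$ in absolute value. If $\langle\theta\rangle=0$, then
\begin{equation}\label{linf}
\ninf{\theta(t)}\le\min\big\{\ninf{\theta(t-\tau)},\,C\tau^{-1}\|\theta(t-\tau)\|_{L^2}\big\}+C\tau^{1/2}\sup_{[0,t]}\|f\|_{X^0}.
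\end{equation}
\end{prop}
\begin{proof}
Let $y=\|\rho-\langle\rho\rangle\|_{L^2}$. By \eqref{sob} and interpolation with $L^1$, we have $y^3\le C\|\La^{1/2}\rho\|_{L^2}^2$. The energy identity then gives $y(s)\le C/s$ and $\int_s^{2s}\|\La^{1/2}\rho\|_{L^2}^2\le Cs^{-2}$. Next,
\[
\|\D S_\sigma\rho\|_{L^1}\le C\min\big\{\sigma^{-1}e^{-c\sigma},\,\sigma^{-\frac34}\|\La^{1/2}\rho\|_{L^2}\big\}
\le C\sigma^{-\frac{11}{12}}e^{-c\sigma}\|\La^{1/2}\rho\|_{L^2}^{1/3}.
\]
By \eqref{cald}, $\int f\rho=\int_0^\infty\sigma\int(\D S_{\sigma/2}f)(\D S_{\sigma/2}\rho)\,dx\,d\sigma$, and so $|\int f\rho|\le C\|f\|_{X^0}\|\La^{1/2}\rho\|_{L^2}^{1/3}$. H\"older's inequality gives $\int_s^{2s}\|\La^{1/2}\rho\|_{L^2}^{1/3}\le Cs^{1/2}$, and we sum over dyadic $s$. Inequality \eqref{linf} follows from \eqref{dual}.
\end{proof}

The next estimate is a maximum principle localized in frequency, in the spirit of \cite{wz}. It applies to bounded weak solutions, that is, to solutions tested against the functions $S_\tau\xi$.

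\begin{prop}\label{schau}
Let $0<\mu<1$, $0\le\nu<1$ and $s=\mu+\nu$. A bounded weak solution of \eqref{lin} obeys
\[
\sup_{[0,T]}\|\theta\|_{X^s}\le C\|\theta(0)\|_{X^s}+C\sup_{[0,T]}\big(\|f\|_{X^{s-1}}+\|\psi\|_{X^{1+\mu}}|\theta|_\nu\big).
\]
\end{prop}
\begin{proof}
Denote the right side, without the constants, by $Z$. The function $F_\tau=(S_\tau-S_{2\tau})\theta$ is smooth in $x$ and Lipschitz in $t$. By \eqref{com2} it solves
\[
\pa_tF_\tau+u\cdot\na F_\tau+\kappa\La F_\tau=G_\tau,\qquad\ninf{G_\tau}\le CZ\tau^{\frac{s-1}2}.
\]
Fix $\tau_*>0$, and let $N<\infty$ be the supremum of $\tau^{-s/2}\ninf{F_\tau(t)}$ over $t\le T$ and $\tau\ge\tau_*$. We have $S_\sigma\theta-\langle\theta\rangle=\sum_{k\ge0}F_{2^k\sigma}$ and $F_{2\tau}=(S_\tau+S_{2\tau})F_\tau$. Hence
\begin{equation}\label{blocks}
\ninf{\D S_\sigma\theta}\le CN\sigma^{\frac s2-1}\quad\text{for }\sigma\ge2\tau_* .
\end{equation}
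Because $S_\sigma F_\tau=-\int_{\sigma+\tau}^{\sigma+2\tau}\D S_{\sigma'}\theta\,d\sigma'$ and $s<2$, there is $C_s\ge2$ such that $\ninf{S_\sigma F_\tau}\le\frac12N\tau^{s/2}$ whenever $\tau\ge\tau_*$ and $\sigma\ge C_s\tau$.

At a point of $\ov\Omega$ where $|F_\tau|$ is maximal we have $u\cdot\na F_\tau=0$. On the boundary this is because $u$ is tangent and $F_\tau$ is locally constant. At that point we use \eqref{sub} and discard the range $\sigma<C_s\tau$, which has the good sign. For almost every $t$ we get
\[
\frac d{dt}\ninf{F_\tau}\le-c\tau^{-\frac12}\Big(\ninf{F_\tau}-\tfrac12N\tau^{\frac s2}\Big)+CZ\tau^{\frac{s-1}2}.
\]
Since $\ninf{F_\tau(0)}\le CZ\tau^{s/2}$, it follows that $N\le\frac12N+CZ$. We conclude by letting $\tau_*\to0$ in \eqref{blocks}.
\end{proof}

We come to the estimate which deals with the critical nature of the problem. For $0<\delta\le\frac14$ and $0<\ell<1$, put
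\[
k(r)=\max\Big\{0,\log\frac r\ell\Big\},\qquad
\omega(r)=\begin{cases}\delta\,(r/\ell)^\delta,&r\le\ell,\\ \delta\,(1+k(r))^\delta,&r\ge\ell.\end{cases}
\]
This function is unbounded, and $\omega(r)\le\delta(r/\ell)^\delta$ for all $r$. The quantity $r\omega'(r)/\omega(r)=\delta/(1+k(r))$ is nonincreasing, so
\begin{equation}\label{slow}
\omega(r')\le\omega(r)\Big(1+\frac{r'}r\Big)^{\delta/(1+k(r))}\qquad\text{for all }r,r'>0.
\end{equation}
We say that $\theta$ \emph{obeys} $\omega$ if $|\theta(x)-\theta(y)|\le\omega(d_*(x,y))$ for all $x,y\in\ov\Omega$.

\begin{thm}\label{hold}
For every $K\ge1$ there exist $\delta$ and $\ell$, depending only on $K,\kappa,\Omega$, with $1/\delta$ an integer, such that the following holds. Let $T\ge0$, and let $\theta$ solve \eqref{lin} with regular data. Assume that $\|\theta(0)\|_{X^{1/2}}\le K$, and that on $[0,T]$ we have $\ninf\theta+\|f\|_{X^0}\le K$ and
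\begin{equation}\label{split}
r\ninf{\na^2S_{r^2}\psi}+\ninf{\na(\psi-S_{r^2}\psi)}\le K(1+k(r)),\qquad0<r\le1.
\end{equation}
Then $\theta(t)$ obeys $\omega$ for all $t\in[0,T]$.
\end{thm}
\begin{proof}
The constants $A,C,c,c_1$ below do not depend on $K,\delta,\ell$. Proposition~\ref{schau} with $\nu=0$ and $\mu=\frac12$ shows that $\theta\in L^\infty(0,T;X^{1/2})$. By \eqref{dstar}, the supremum $N$ of $|\theta(x,t)-\theta(y,t)|/\omega(d_*(x,y))$ is finite. We must show that $N\le1$.

Fix $t,x,y$ with $0<r=d_*(x,y)\le1$, and put
\[
U=K(1+k(r)),\qquad\tau=\min\{t,r/U\}.
\]
Let $\rho^1,\rho^2$ be dual densities, initially concentrated near $x$ and $y$ respectively, and supported in $\{d_*(\cdot,x)\le2r\}$.

We show first that they stay close to each other for $s\le\tau$. Write $-u(t-s)=v+v'$, with $v=-\na^\perp S_{r^2}\psi(t-s)$. By \eqref{split}, $\ninf{\na v}\le U/r$ and $\ninf{v'}\le U$. The flow $Y_s$ of $v$ changes $d_*$ by at most a factor $e$. The function $g_s=d_*(Y_s^{-1}(\cdot),x)^{1/2}$ is transported by $v$, and $\|g_s\|_{X^{1/2}}\le C$ by Proposition~\ref{conv}. For $\phi=S_{r^2}g_s$, the estimates \eqref{com1} and \eqref{low} give
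\[
\frac d{ds}\int\rho^i\phi=\int\rho^i\big([v\cdot\na,S_{r^2}]g_s+v'\cdot\na\phi-\kappa\La\phi\big)\le CUr^{-1/2}.
\]
Since $\ninf{\phi-g_s}\le Cr^{1/2}$ and $\tau U\le r$, we obtain $\int\rho^i(s)g_s\le Cr^{1/2}$.

Let $\eta=\rho^1-\rho^2$ and $m(s)=\int\eta_+=\int\eta_-\le1$. Let $\Pi_s$ be the measure on $\Omega\times\Omega$ with density $\eta_+(\xi)\eta_-(\xi')/m$, taken to be zero if $m=0$. Its marginals are $\eta_+\le\rho^1$ and $\eta_-\le\rho^2$. Because $d_*(\xi,\xi')^{1/2}\le e^{1/2}(g_s(\xi)+g_s(\xi'))$, there is $A\ge2$ such that
\begin{equation}\label{coup}
\int\Big(1+\frac{d_*}r\Big)^{1/2}d\Pi_s\le A,\qquad
\int\eta\,h=\int\big(h(\xi)-h(\xi')\big)\,d\Pi_s,
\end{equation}
for $s\le\tau$ and every bounded $h$.

We show next that $m$ decreases. For any measurable set $E$, the function $h=S_\sigma\mathbf 1_E$ satisfies
\[
|h(\xi)-h(\xi')|\le\min\{1,Cd_*/\sqrt\sigma\}\le C(d_*/\sqrt\sigma)^{1/2}.
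\]
Take $E=\{S_\sigma\eta>0\}$. Then \eqref{coup} gives $\int(S_\sigma\eta)_+=\int\eta h\le CA(r/\sqrt\sigma)^{1/2}$, which is at most $\frac12$ for $\sigma\ge(2CA)^4r^2$. Keeping only this range in \eqref{cc}, we get $m'\le-\frac cr(m-\frac12)$. Thus, if $\tau=r/U$,
\begin{equation}\label{over}
m(\tau)\le\tfrac12+\tfrac12e^{-c/U}\le e^{-c_1/U}.
\end{equation}

Now choose $\delta\le\frac14$, with $1/\delta$ an integer, so that $8\delta K\log A\le c_1$. The exponent in \eqref{slow} is $\delta_r=\delta K/U$. If $\tau=r/U$, then \eqref{slow}, \eqref{coup}, H\"older's inequality and \eqref{over} give
\[
\Big|\int\eta(\tau)\theta(t-\tau)\Big|\le N\omega(r)\int\Big(1+\frac{d_*}r\Big)^{\delta_r}d\Pi_\tau
\le N\omega(r)\,m(\tau)^{1-2\delta_r}A^{2\delta_r}\le N\omega(r)e^{-\frac{c_1}{4U}}.
\]
If instead $\tau=t$, then \eqref{dstar} and \eqref{coup} bound the same integral by $CKr^{1/2}$. We use \eqref{dual} and Proposition~\ref{sup}, and let $\rho^1(0),\rho^2(0)$ tend to the Dirac masses at $x,y$. In both cases,
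\begin{equation}\label{step}
|\theta(x,t)-\theta(y,t)|\le N\omega(r)e^{-\frac{c_1}{4U}}+CKr^{1/2}.
\end{equation}

Define $r_1$ by $\omega(r_1)=2K$. The ratio $r_1/\ell$ does not depend on $\ell$, and so neither does
\[
\lambda=\exp\Big(-\frac{c_1}{4K(1+k(r_1))}\Big)<1.
\]
Choose $\ell$ so small that $r_1\le1$ and $Cr_1^{1/2}\le1-\lambda$, with $C$ from \eqref{step}. For $r\ge r_1$ the quotient defining $N$ is at most $1$. For $r\le r_1$ it is at most $\lambda N+1-\lambda$, by \eqref{step} and the fact that $r^{1/2}/\omega(r)$ increases. Hence $N\le1$.
\end{proof}

The condition \eqref{split} is exactly what the modulus returns.

\begin{prop}\label{back}
Let $\theta$ have mean zero, obey $\omega$, and satisfy $\ninf\theta\le M$. For every $\eps\ge0$, the function $\psi=S_\eps(\La^{-1}\theta+\varphi)$ satisfies \eqref{split} with $K=C(1+M+\|\varphi\|_{X^2})$, where $C$ does not depend on $\delta,\ell,\eps$.
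\end{prop}
\begin{proof}
The contribution of $\varphi$, and the first term in \eqref{split}, are bounded by \eqref{low} and \eqref{high}. Let $\mu=\min\{M,\omega\}$. By Proposition~\ref{conv}, $\ninf{\na\D S_{\sigma+\eps}\theta}\le C\sigma^{-3/2}\mu(\sqrt\sigma)$. Writing $\La=-\D_*\La^{-1}$ and using \eqref{sub}, we get
\[
\ninf{\na\La S_{\sigma+\eps}\theta}\le C\int_0^\infty s^{-\frac12}(s+\sigma)^{-\frac32}\mu(\sqrt{s+\sigma})\,ds\le C\sigma^{-1}\mu(\sqrt\sigma).
\]
Since $(1-S_{r^2})\La^{-1}=\int_0^{r^2}\La S_\sigma\,d\sigma$, the remaining term is at most $C\int_0^r\mu(s)\frac{ds}s$. This is at most $C(1+Mk(r))$, because $\int_0^\ell\omega(s)\frac{ds}s=1$.
\end{proof}

\section{The basin model}
We return to \eqref{uq}--\eqref{mean}. A function $\Psi\in H^2(Q)\cap C^1(\ov Q)$ is called \emph{admissible} if it satisfies \eqref{wall} and \eqref{mean}, and $L\Psi\in L^\infty(Q)$. A \emph{solution} is an admissible valued function
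\[
\Psi\in C([0,T];C^1(\ov Q))\cap L^\infty(0,T;H^2(Q)),\qquad q\in L^\infty((0,T)\times Q),
\]
which satisfies \eqref{qeq} and \eqref{theq} in the sense that
\begin{equation}\label{weak}
\frac d{dt}\int_Qq\,\Xi=\int_Qq\,u\cdot\na\Xi,\qquad
\frac d{dt}\int_\Omega\theta_\pm\xi=\int_\Omega(\theta_\pm u_\pm-\kappa_\pm\na\psi_\pm)\cdot\na\xi
\end{equation}
for all $\Xi\in C^1(\ov Q)$ and $\xi\in C^1(\ov\Omega)\cap V$. We denote initial values by the superscript ``$\ini$'', and we set $B(\Psi,\Xi)=\int_Qa\,\na_3\Psi\cdot\na_3\Xi$.

\begin{thm}\label{main}
Let $\Psi^\ini$ be admissible, with $\theta^\ini_\pm$ Lipschitz. For every $T>0$ there is exactly one solution on $[0,T]$ with initial value $\Psi^\ini$. It obeys $\ninf{q(t)}\le\ninf{q^\ini}$ and
\begin{equation}\label{energy}
\frac12\frac d{dt}B(\Psi,\Psi)+\sum_\pm a_\pm\kappa_\pm\|u_\pm\|_{L^2}^2=0.
\end{equation}
There is a constant $\mathcal C$, which depends on the data only through
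\[
D=1+\ninf{q^\ini}+\|\theta^\ini_+\|_{W^{1,\infty}}+\|\theta^\ini_-\|_{W^{1,\infty}},
\]
such that for all $t\ge0$ and $X,Y\in\ov Q$,
\begin{equation}\label{fin}
\|\theta_\pm(t)\|_{X^1}\le\mathcal C,\qquad
|\na_3\Psi(X,t)-\na_3\Psi(Y,t)|\le\mathcal C|X-Y|\log\Big(2+\frac1{|X-Y|}\Big).
\end{equation}
Moreover, $u_\pm(t)\to0$ uniformly as $t\to\infty$.
\end{thm}

The \emph{edges} of the basin are the curves $\Gamma_i\times\{0\}$ and $\Gamma_i\times\{H\}$.

\begin{thm}\label{class}
Assume in addition that $\Psi^\ini\in C^{2,\alpha}(\ov Q)$, $0<\alpha<1$, and let $T$ be arbitrary.

(a) For every $\Omega'\Subset\Omega$ we have $\Psi\in L^\infty(0,T;C^{2,\alpha}(\ov{\Omega'}\times[0,H]))$.

(b) If $\beta=0$ and $q^\ini$ is constant on each edge, then $\Psi\in L^\infty(0,T;C^{2,\alpha}(\ov Q))$.

\noindent If also $q^\ini\in C^1(\ov Q)$, then $q$ and $\theta_\pm$ are $C^1$ in space and time on these sets, and \eqref{qeq} and \eqref{theq} hold pointwise.
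\end{thm}

Some condition as in (b) is unavoidable. If a solution is classical up to an edge, then $u_\pm\cdot\na\theta_\pm=0$ there, while $\pa_t\theta_\pm$ and $L\Psi-\D\Psi$ are constant along it. By \eqref{theq}, $q-\beta x_2$ must be constant along that edge.

The proof of Theorem~\ref{main} has four parts: the elliptic decomposition \eqref{dec}, the approximate system \eqref{app}, the bounds \eqref{Mb} and \eqref{xone} which let us pass to the limit, and an energy argument for uniqueness. Theorem~\ref{class} is proved at the end.

\medskip
We begin by recovering $\Psi$ from $q$ and $\theta_\pm$. Let $p_i\in C^\infty(\ov\Omega)\cap V$ have mean zero, unit flux through $\Gamma_i$, and zero flux through the other components. Put
\[
P=\sum_ij_i(z)p_i(x),\qquad g_\pm=\pm(\pa_zP)_\pm .
\]
The function $P$ carries the circulations and vanishes at $z=0,H$. By Proposition~\ref{conv}, $g_\pm\in X^1$.

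Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[H/2,\infty)$. With $\zeta_-=z$ and $\zeta_+=H-z$, we use the extension of \cite{ceiv},
\[
E_\pm h=\chi(\zeta_\pm)W,\qquad W=e^{-\zeta_\pm\La}\La^{-1}h,\qquad\langle h\rangle=0.
\]
On its own base $E_\pm h$ has trace $\La^{-1}h$ and outer normal derivative $h$, and it vanishes near the other base. Since $W$ is harmonic, $LE_\pm h$ is a combination of $W$ and $\pa_zW$ with smooth coefficients depending only on $z$. In particular $\ninf{LE_\pm h}\le C\ninf h$.

Let $T_\sigma$ be the Neumann semigroup of $a^{-1}\pa_z(a\pa_z\,\cdot\,)$ on $(0,H)$. It is a contraction in $L^\infty$. It obeys the classical bounds \cite{lsu}
\begin{equation}\label{T}
\ninf{\pa_z^kT_\sigma h}\le C\sigma^{\frac{\alpha-k}2}\|h\|_{C^\alpha},\qquad k=1,2,3,\quad0\le\alpha<1,
\end{equation}
where the norm is that of $L^\infty$ when $\alpha=0$. Suppose that $q$ is bounded and has the same horizontal averages as $q^\ini$, and that $\theta_\pm$ are bounded with mean zero. We define
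\begin{equation}\label{dec}
\begin{gathered}
\Psi=P+\sum_\pm E_\pm(\theta_\pm-g_\pm)+\Phi,\qquad\Phi=-\int_0^\infty S_\sigma T_\sigma F\,d\sigma,\\
F=q-\beta x_2-LP-\sum_\pm LE_\pm(\theta_\pm-g_\pm).
\end{gathered}
\end{equation}
The horizontal averages of $F$ vanish, so the integral converges. We have $L\Phi=F$, and $\pa_z\Phi=0$ at $z=0,H$. From $\int_0^\infty(\tau+\sigma)^{-2}d\sigma=\tau^{-1}$ and $\int_0^\infty(\tau+\sigma)^{-2}\sigma^{-1/2}d\sigma=C\tau^{-3/2}$ we get
\[
\sup_z\big(\|\Phi(z)\|_{X^2}+\|\pa_z\Phi(z)\|_{X^1}\big)\le C\ninf F .
\]
Therefore $\psi_\pm=\La^{-1}\theta_\pm+\varphi_\pm$, where $\varphi_\pm=\Phi_\pm-\La^{-1}g_\pm$ satisfies
\begin{equation}\label{phi}
\|\varphi_\pm\|_{X^2}\le C\big(1+\ninf q+\max_\pm\ninf{\theta_\pm}\big).
\end{equation}

Suppose now that $\theta_\pm\in X^1$, and let $R=1+\ninf q+\max_\pm\|\theta_\pm\|_{X^1}$. The operator $e^{-\zeta\La}$ is a contraction in $L^\infty$ and commutes with $S_\sigma$. So $\Psi-P$ is bounded in $X^2$, and $\pa_z(\Psi-P)$ in $X^1$, by $CR$, uniformly in $z$. For $0<r\le\frac12$ put $\Psi_{(r)}=P+S_{r^2}(\Psi-P)$. Then \eqref{logb} and \eqref{high} give
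\begin{equation}\label{zyg}
\ninf{\na_3(\Psi-\Psi_{(r)})}\le CRr,\qquad\ninf{\na_3^2\Psi_{(r)}}\le CR\log(1/r).
\end{equation}
Here $\pa_z^2\Psi_{(r)}$ is estimated from the identity $L(\Psi_{(r)}-P)=S_{r^2}L(\Psi-P)$. It follows that $\na_3\Psi$ is log-Lipschitz in $\ov Q$. The same argument applies to $\Phi$ and to the functions $W$. Expanding in eigenfunctions and using $X^1\subset\mathcal D(\La^{1/2})$, we also get $\|\Psi\|_{H^2(Q)}\le CR$. Thus $\Psi$ is admissible.

If $\widetilde\Psi$ is the difference of two admissible functions, it has zero circulations. For every $\Xi\in H^1(Q)$ which is constant on the wall curves we then have
\begin{equation}\label{green}
B(\widetilde\Psi,\Xi)=-\int_Qa\,\widetilde q\,\Xi+\sum_\pm a_\pm\int_\Omega\widetilde\theta_\pm\Xi_\pm .
\end{equation}
In particular \eqref{dec} is the only admissible function with the given $q$ and $\theta_\pm$.

\medskip
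The approximation smooths and delays the velocity and the force, but leaves the form of the scalar equations unchanged. Let $0<\eps\le1$. For $t\le0$ set $q^\eps=q^\ini$ and $\theta^\eps_\pm=S_\eps\theta^\ini_\pm$. For $t>0$ solve
\begin{equation}\label{app}
\left\{\begin{aligned}
&\pa_tq^\eps+u^\eps\cdot\na q^\eps=0,\\
&\pa_t\theta^\eps_\pm+u^\eps_\pm\cdot\na\theta^\eps_\pm+\kappa_\pm\La\theta^\eps_\pm=\kappa_\pm\D S_\eps\varphi^\eps_\pm(t-\eps),\\
&u^\eps(t)=\na^\perp\big(P+S_\eps(\Psi^\eps(t-\eps)-P)\big),
\end{aligned}\right.
\end{equation}
where $\Psi^\eps$ and $\varphi^\eps_\pm$ are given by \eqref{dec}. On each interval $[n\eps,(n+1)\eps]$ this is a linear problem. At each height $q^\eps$ is carried by an area preserving flow of $\ov\Omega$, so its sup norm and its horizontal averages are conserved. The equations for $\theta^\eps_\pm$ are of the form \eqref{lin}, with regular data and with stream functions $S_\eps\psi^\eps_\pm(t-\eps)$. Their solutions have mean zero, and they are bounded by \eqref{linf}. The approximations thus exist for all time.

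Let $M_\eps(t)=\max_\pm\sup_{s\le t}\ninf{\theta^\eps_\pm(s)}$. By \eqref{phi}, the force in \eqref{app} is bounded in $X^0$ on $[0,t]$ by $C(D+M_\eps(t))$. Fix $\tau_0>0$, independent of $\eps$ and $D$, so small that for $\tau\le\min\{\tau_0,t\}$ the estimate \eqref{linf} reads
\begin{equation}\label{Mb}
\ninf{\theta^\eps_\pm(t)}\le\min\big\{\ninf{\theta^\eps_\pm(t-\tau)},\,C\tau^{-1}\|\theta^\eps_\pm(t-\tau)\|_{L^2}\big\}+\tfrac12\big(D+M_\eps(t)\big).
\end{equation}
The first alternative gives $M_\eps(t)\le2M_\eps(t-\tau_0)+D$. Hence $M_\eps(T)$ is bounded independently of $\eps$.

Let $M$ be any upper bound for $M_\eps(T)$. Put $K=C(D+M)$, with $C$ large enough for the hypotheses of Theorem~\ref{hold} on $\theta$ and $f$ and for Proposition~\ref{back}. For each sign let $\omega$ be the modulus given by that theorem. The initial value obeys $\omega$, by the case $T=0$. If $\theta^\eps_\pm$ obeys $\omega$ up to time $n\eps$, then Proposition~\ref{back} gives \eqref{split} up to time $(n+1)\eps$. Theorem~\ref{hold} then shows that $\theta^\eps_\pm$ obeys $\omega$ up to that time. By induction it does so on $[0,T]$.

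By Proposition~\ref{conv}, $\theta^\eps_\pm$ is bounded in $X^\delta$, and therefore $\psi^\eps_\pm$ is bounded in $X^{1+\delta}$. We apply Proposition~\ref{schau} with $\mu=\delta$ and $\nu=\delta,2\delta,\dots,1-\delta$ in turn. The result is
\begin{equation}\label{xone}
\sup_{0\le t\le T}\|\theta^\eps_\pm(t)\|_{X^1}\le\mathcal C(D,M),
\end{equation}
with a constant that does not depend on $\eps$, and depends on $T$ only through $M$.

We pass to the limit. By \eqref{xone} and \eqref{zyg}, $\Psi^\eps$ is bounded in $H^2(Q)\cap C^{1,1/2}(\ov Q)$. The approximations satisfy \eqref{weak}, with $u^\eps$ in place of $u$ and $\La^{-1}\theta^\eps_\pm+S_\eps\varphi^\eps_\pm(t-\eps)$ in place of $\psi_\pm$. We use this in \eqref{green}, with $\widetilde\Psi=\Xi=\Psi^\eps(t)-\Psi^\eps(t')$, and find
\begin{equation}\label{equi}
\|\na_3(\Psi^\eps(t)-\Psi^\eps(t'))\|_{L^2(Q)}^2\le\mathcal C(D,M)|t-t'|.
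\end{equation}
By interpolation and the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];C^1(\ov Q))$ to a function $\Psi$. Then $\theta^\eps_\pm\to\theta_\pm$ uniformly and $q^\eps\to q$ weakly. The uniform bounds in $X^2$ and \eqref{high} show that $u^\eps\to u$ uniformly, and that the replacements for $\psi_\pm$ converge to $\psi_\pm$ in $C^1(\ov\Omega)$. Thus $\Psi$ is a solution with initial value $\Psi^\ini$. It inherits \eqref{Mb}, \eqref{xone} and \eqref{equi}.

\medskip
Next we prove the energy equality and uniqueness. Write
\[
B(\Psi(t),\Psi(t))-B(\Psi(t'),\Psi(t'))=B\big(\Psi(t)-\Psi(t'),\Psi(t)+\Psi(t')\big).
\]
Apply \eqref{green} and \eqref{weak}, divide by $t-t'$, and let $t'\to t$. Because $u\cdot\na\Psi=0$, we obtain \eqref{energy}.

Let $\widetilde\Psi$ be the difference between the solution $\Psi$ just constructed and any other solution with the same initial value, and let $\mathcal E=B(\widetilde\Psi,\widetilde\Psi)$. The same calculation, with $\widetilde u\cdot\na\widetilde\Psi=0$, gives
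\[
\frac12\mathcal E'\le-\int_Qa\,\widetilde q\,u\cdot\na\widetilde\Psi+\sum_\pm a_\pm\int_\Omega\widetilde\theta_\pm u_\pm\cdot\na\widetilde\psi_\pm .
\]
In this argument constants may depend on the two solutions. By \eqref{zyg}, replacing $u$ with $v=\na^\perp\Psi_{(r)}$ changes the right side by at most $Cr$. The function $v\cdot\na\widetilde\Psi$ belongs to $H^1(Q)$ and vanishes on the wall. By \eqref{green}, the new right side equals
\[
B(\widetilde\Psi,v\cdot\na\widetilde\Psi)=\sum_{k=1}^3\int_Qa\,(\pa_k\widetilde\Psi)\,(\pa_kv)\cdot\na\widetilde\Psi\le C\log(1/r)\,\mathcal E .
\]
Hence $\mathcal E(t)\le Cr^{1-Ct}$. As in Yudovich's argument \cite{yud}, we let $r\to0$ for $t<1/C$, and repeat. This proves uniqueness. In particular the solution is defined for all $t\ge0$.

It remains to make the bounds independent of $T$. The function $Z=\Psi-P-\sum_\pm E_\pm\La\psi_\pm$ vanishes at $z=0,H$, and
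\[
\|LZ\|_{L^2(Q)}\le C\Big(D+\sum_\pm\|u_\pm\|_{L^2}\Big).
\]
Expansion in eigenfunctions gives $\|Z\|_{H^2(Q)}\le C\|LZ\|_{L^2(Q)}$. Since $\theta_\pm=g_\pm+\La\psi_\pm\pm(\pa_zZ)_\pm$, the norms $\|\theta_\pm\|_{L^2}$ obey the same bound as $LZ$. By \eqref{energy},
\[
\int_{t-\tau_0}^t\|\theta_\pm\|_{L^2}^2\,ds\le CD^2\qquad\text{for all }t\ge\tau_0.
\]
We average the second alternative in \eqref{Mb} over $\tau\in[\tau_0/2,\tau_0]$, and use the first alternative for $t\le\tau_0$. This gives $\sup_t\ninf{\theta_\pm}\le CD$.

For any $T$ we may therefore take $M=CD+1$ in \eqref{xone}, once $\eps$ is small along the convergent subsequence. Together with \eqref{zyg} this proves \eqref{fin}. Finally, \eqref{equi} and \eqref{fin} show that $u_\pm$ are uniformly continuous on $\ov\Omega\times[0,\infty)$. They are square integrable there by \eqref{energy}, so they tend to zero uniformly. The proof of Theorem~\ref{main} is complete.

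\medskip
For Theorem~\ref{class} we use two more elliptic facts. Let $0<\gamma<1$. The first is that
\begin{equation}\label{e1}
\|\Phi\|_{C^{2,\gamma}(\ov Q)}\le C\|F\|_{C^\gamma(\ov Q)}.
\end{equation}
Indeed, by \eqref{T} and \eqref{dec}, $\pa_z^2\Phi$ is bounded, and its vertical increment of length $h$ is at most
\[
C\|F\|_{C^\gamma}\Big(\int_0^{h^2}\sigma^{\frac\gamma2-1}d\sigma+h\int_{h^2}^\infty\sigma^{\frac{\gamma-3}2}d\sigma\Big)\le Ch^\gamma\|F\|_{C^\gamma}.
\]
So the wall values of $\Phi$ are $C^{2,\gamma}$ functions of $z$, with zero derivative at $z=0,H$. Also $(\D+\pa_z^2)\Phi=F-(a'/a)\pa_z\Phi$ belongs to $C^\gamma(\ov Q)$. We reflect evenly in $z$ and apply the Schauder estimate for the Dirichlet problem \cite{gt} in the smooth periodic cylinder. This gives \eqref{e1}.

The second fact is that
\begin{equation}\label{e2}
\|E_\pm h\|_{C^{2,\gamma}(\ov Q)}\le C\|h\|_{X^{1+\gamma}}.
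\end{equation}
Here $\La^{-1}h\in X^{2+\gamma}$, and \eqref{sub} gives $\ninf{\D^2S_\sigma W}\le C(\sigma+\zeta^2)^{\frac\gamma2-1}\|h\|_{X^{1+\gamma}}$ at distance $\zeta$ from the base. We have $\pa_\zeta W=-\La W$, and the operators $\na^k\La^{3-k}S_\sigma$ have norm at most $C\sigma^{-3/2}$ in $L^\infty$. By \eqref{cald},
\[
\ninf{\na_3^3W(\zeta)}\le C\|h\|_{X^{1+\gamma}}\int_0^\infty\sigma^{-\frac12}(\sigma+\zeta^2)^{\frac\gamma2-1}d\sigma\le C\zeta^{\gamma-1}\|h\|_{X^{1+\gamma}}.
\]
The derivatives of order at most two are bounded, and \eqref{e2} follows by integration.

The rest of the argument is that of Wolibner \cite{wol}, and all bounds are now on $[0,T]$. By \eqref{fin}, the field $(u,0)$ generates a flow of homeomorphisms of $\ov Q$ which preserve every wall curve. These maps and their inverses are H\"older continuous. The flows of $u^\eps$ converge uniformly to this flow, so $q$ is $q^\ini$ composed with the inverse flow. Hence $q$ is bounded in $C^\gamma(\ov Q)$ for some $\gamma\in(0,\alpha]$. The other terms of $F$ in \eqref{dec} are log-Lipschitz, so \eqref{e1} bounds $\Phi$ in $C^{2,\gamma}(\ov Q)$. The functions $\vartheta=\theta_\pm-g_\pm$ solve
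\begin{equation}\label{vth}
\pa_t\vartheta+u_\pm\cdot\na\vartheta+\kappa_\pm\La\vartheta=f,\qquad f=\kappa_\pm\D\Phi_\pm-u_\pm\cdot\na g_\pm\in L^\infty(0,T;C^\gamma(\ov\Omega)).
\end{equation}

In case (b), $q$ remains constant on each edge. So does $F$, because the $j_i$ vanish there. So does $\D\Phi=F-a^{-1}\pa_z(a\pa_z\Phi)$, and $u_\pm\cdot\na g_\pm=0$ on $\pa\Omega$. By Proposition~\ref{conv}(a), $f$ is bounded in $X^\gamma$. Differentiating \eqref{wall} in $z$ shows that $\vartheta(0)$ has zero fluxes, so $\vartheta(0)\in X^{1+\alpha}$ by Proposition~\ref{conv}(b). Proposition~\ref{schau} with $\mu=\nu=(1+\gamma)/2$ bounds $\vartheta$ in $X^{1+\gamma}$. By \eqref{e2}, $\Psi$ is bounded in $C^{2,\gamma}(\ov Q)$. The velocity is therefore Lipschitz, so $q$ is bounded in $C^\alpha(\ov Q)$. Repeating the argument with $\gamma=\alpha$ proves (b).

In case (a) we take $\phi\in C_0^\infty(\Omega)$. Then $\phi\vartheta$ solves \eqref{vth} with the right side
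\[
\phi f+\vartheta\,u_\pm\cdot\na\phi+\kappa_\pm[\La,\phi]\vartheta .
\]
The first two terms are H\"older continuous with compact support, so they are bounded in $X^\gamma$. For the third we use
\[
S_\sigma(\phi\vartheta)-\phi S_\sigma\vartheta=\int_0^\sigma S_{\sigma-s}\big(2\na\phi\cdot\na S_s\vartheta+(\D\phi)S_s\vartheta\big)\,ds .
\]
By \eqref{logb} and the bound $\|S_\sigma h\|_{X^\gamma}\le C\sigma^{-\gamma/2}\ninf h$, the $X^\gamma$ seminorm of this expression is at most $C\sigma^{1-\gamma/2}\log(2+1/\sigma)$ for $\sigma\le1$. For $\sigma\ge1$ both terms on the left are bounded in $X^\gamma$. Since $\gamma<1$, \eqref{sub} bounds $[\La,\phi]\vartheta$ in $X^\gamma$.

Proposition~\ref{schau} now bounds $\phi\vartheta$ in $X^{1+\gamma}$. The local Schauder estimate for the Neumann problem \cite{gt} bounds $\Psi$ in $C^{2,\gamma}$ on compact subsets of $\Omega\times[0,H]$. Particles which lie in such a set at some time remain in another such set throughout $[0,T]$. So the inverse flow is locally Lipschitz, and $q$ is locally $C^\alpha$. Then $\Phi$ is locally $C^{2,\alpha}$, $\phi f$ is bounded in $X^\alpha$, and we repeat the argument with $\gamma=\alpha$. This proves (a).

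In both cases, interpolation shows that $\na_3^2\Psi$ is continuous in space and time on the sets in question. Equation \eqref{theq} therefore holds pointwise, and the flow is $C^1$. If $q^\ini\in C^1(\ov Q)$, then $q$ is $C^1$ and \eqref{qeq} holds pointwise as well. This proves Theorem~\ref{class}.

\end{document}
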